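\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\gb}{\beta}
\newcommand{\gL}{\Lambda}
\newcommand{\gep}{\varepsilon}
\newcommand{\bo}{\mathbf 0}
\newcommand{\bi}{\mathbf 1}
\newcommand{\tf}{\mathrm F}
\newcommand{\Cov}{\operatorname{Cov}}
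\newcommand{\dist}{\operatorname{dist}}

\title[A short proof of layering for SOS]{Layering transitions for Solid-on-Solid:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lacoin's theorem on the two-dimensional Solid-on-Solid surface above an attractive wall. At low temperature the free energy, as a function of the pinning parameter, has infinitely many corners accumulating at the wetting point, and is infinitely differentiable between them. We recover the bounds on the positions of the corners, their sharp asymptotics (with a corrected constant), and the description of the Gibbs states. The inductive analysis of contour stability is replaced by two steps: a chessboard estimate produces a state concentrated at some height, and Jensen's inequality for a vertical shift determines that height.
\end{abstract}

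\maketitle
\tableofcontents

\section{Introduction}

The Solid-on-Solid (SOS) model describes an interface as the graph of a function $\phi:\bbZ^2\to\bbZ$. Suppose that the interface lies above a wall and gains an energy $h$ at each contact with it. Chalker \cite{Cha} showed that contacts have positive density only when $h$ exceeds a positive wetting threshold $h_w$. Low temperature series \cite{AY} then suggested that, as $h$ decreases to $h_w$, the interface leaves the wall through an infinite sequence of first order \emph{layering transitions}, each of which raises it by one unit.

Such a sequence was first established for a surface in a bulk field \cite{DM,CM}. For the contact interaction, Alexander, Dunlop and Miracle-Sol\'e \cite{ADM} constructed the phase at height $n$, away from the transitions and below a temperature depending on $n$. Lacoin found $h_w$ and the critical behavior of the free energy in \cite{L1}, and proved in \cite{L2} that the whole sequence of transitions occurs at a fixed low temperature. Later work concerns the regime $h\le h_w$ \cite{FY,CGL} and disordered walls \cite{Choi}. For a surface between two walls, an alternative to Pirogov--Sinai theory is given in \cite{MP}. To our knowledge, \cite{L2} contains the only proof of the layering theorem so far.

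That proof fixes a height $n$ and shows that all contours are stable for $h$ in a suitable interval. This takes truncated weights, cluster expansions, two double inductions on contours and heights, and fine bounds on partition functions restricted to small contours. We proceed in the opposite direction, fixing $h$ and letting the system choose its height.
\begin{itemize}
\item[(A)] A chessboard estimate gives a Gibbs state in which each unit of gradient costs $e^{-\gb}$, up to a factor $3/2$ per edge. Such a state is flat at some unknown height $n$, and its spikes are controlled by a union bound.
\item[(B)] Shifting the surface up or down by one unit cannot increase the free energy. With Jensen's inequality, this forces $h-h_w$ to be between $e^{-2\gb(n+3)}$ and $e^{-2\gb(n+2)}$ up to constants. Hence every height occurs, and convexity of the free energy puts the heights in order.
\item[(C)] Two flat states at the same height disagree only on small clusters. Exchanging them on these clusters gives regularity in $h$.
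\end{itemize}
No result of \cite{L1,L2} is used.

The ingredients have a history. The use of chessboard estimates \cite{FILS} for first order transitions without symmetry goes back to \cite{KS}, and diagonal reflections appear in \cite{Shl,BK2}. Chessboard bounds are transferred to infinite volume states in \cite{BK1,HP}, and Hadas and Peled \cite{HP} combine them with van den Berg's disagreement percolation \cite{vdB}, as we do in (C). The passage from decay of correlations to smoothness is classical, see \cite{DKP}. Vertical shifts are a standard tool for entropic repulsion \cite{BEF,FY,CGL}, and spikes are estimated through nested contours in \cite{CLMST,L1}. From \cite{L1} we borrow the splitting of the Hamiltonian at a given level, and the insight that layering is a competition between spikes of one and of two sites. The last section adapts an argument of \cite{L2}. What we add is the combination of (A) and (B), which removes the stability analysis.

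\section{Model and results}

\subsection{The free surface}
For a finite $\gL\subset\bbZ^2$, let $\partial\gL$ be the set of sites outside $\gL$ with a neighbor in $\gL$. Connectivity is always nearest neighbor, and distances are $\ell^1$. For an edge $e=\{x,y\}$ put $|\nabla_e\phi|=|\phi(x)-\phi(y)|$. Given a boundary condition $\psi$, extend $\phi\in\bbZ^\gL$ by $\psi$ outside $\gL$ and set
\[
\cH^\psi_\gL(\phi)=\sum_{e\,:\,e\cap\gL\neq\emptyset}|\nabla_e\phi| .
\]
An integer superscript denotes a constant boundary condition. Let $\bP_\gL$ be the probability on $\bbZ^\gL$ proportional to $e^{-\gb\cH^0_\gL}$, and let $Q_r=\{-r,\dots,r\}^2$. A function is \emph{local} if it depends on finitely many heights. \emph{Local convergence} means convergence of the expectations of bounded local functions.

\begin{theorema}[\cite{BW}]\label{free}
For large $\gb$ there is a probability $\bP_\gb$ on $\bbZ^{\bbZ^2}$ such that, for every bounded local $f$, $\sup_{\gL\supset Q_r}|\bE_\gL[f]-\bE_\gb[f]|\to0$ as $r\to\infty$.
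\end{theorema}

With $J=e^{-2\gb}$, $\bo=(0,0)$ and $\bi=(1,0)$, define
\begin{equation}\label{alphas}
\alpha_1=\lim_{m\to\infty}J^{-2m}\,\bP_\gb[\phi(\bo)\ge m],\qquad
\alpha_2=\lim_{m\to\infty}J^{-3m}\,\bP_\gb[\phi(\bo)\ge m,\ \phi(\bi)\ge m].
\end{equation}
These limits exist in $(0,\infty)$ \cite{CLMST,L1}. This is proved again in Lemma \ref{sharp}.

\subsection{The surface above a wall}
For $h\in\mathbb R$ and $\psi\ge0$, define
\[
\bP^{\psi,h}_\gL(\phi)=\frac1{\cZ^{\psi,h}_\gL}\,e^{-\gb\cH^\psi_\gL(\phi)+h|\phi^{-1}(0)|},\qquad \phi\in\bbZ_+^\gL,
\]
where $\bbZ_+=\{0,1,\dots\}$ and $\cZ^{\psi,h}_\gL$ is the normalization. A subscript $N$ stands for $\gL_N=\{1,\dots,N\}^2$. The free energy
\[
\tf(h)=\lim_{N\to\infty}N^{-2}\log\cZ^{0,h}_N
\]
exists by superadditivity, and is convex and nondecreasing. Throughout the paper,
\[
h_w=-\log(1-J^2),\qquad h=h_w+u,\qquad \bar\tf(u)=\tf(h_w+u)-\tf(h_w).
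\]
A \emph{Gibbs state} is a probability on $\bbZ_+^{\bbZ^2}$ whose conditional law in each finite $\gL$, given that $\phi=\psi$ outside $\gL$, is $\bP^{\psi,h}_\gL$. It has \emph{finite mean} if each $\phi(x)$ is integrable. It \emph{percolates at level $n$} if, almost surely, $\{\phi=n\}$ has exactly one infinite component and $\{\phi\ne n\}$ has none.

\subsection{Main results}
The first statement is the main theorem of \cite{L2}. We set $u^*_0=\infty$.

\begin{theorem}\label{main}
For all sufficiently large $\gb$ there is a decreasing sequence $(u^*_n)_{n\ge1}$ with
\begin{equation}\label{bounds}
\tfrac1{200}J^{n+2}\le u^*_n\le 200J^{n+2}
\end{equation}
and
\begin{equation}\label{asympt}
\lim_{n\to\infty}J^{-n}u^*_n=\frac{2\alpha_2J^2}{\alpha_1(1+J)}\cdot\frac{1-J^3}{1-J^4},
\end{equation}
for which the following holds.
\begin{itemize}
\item[(i)] $\bar\tf$ vanishes on $(-\infty,0]$ and is infinitely differentiable on $(u^*_{n+1},u^*_n)$ for each $n\ge0$.
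\item[(ii)] For each $n\ge1$, the one-sided derivatives satisfy $\partial^-\bar\tf(u^*_n)<\partial^+\bar\tf(u^*_n)$.
\end{itemize}
\end{theorem}

\begin{rem}
The arXiv text of \cite{L2} states \eqref{asympt} without the factor $(1-J^3)/(1-J^4)$, and our proof shows that this factor is needed. The value in \cite{L2} is read off from the free energy asymptotics of \cite{L1}, quoted there with the coefficient $2\alpha_2(J^3-J^4)/(1-J^3)$. The denominator should be $1-J^4$, as it is when the same formula is quoted in \cite{Choi}. After this change, the corners of that formula agree with \eqref{asympt}.
\end{rem}

The results of \cite{L2} on Gibbs states follow with little extra work. Put $h^*_n=h_w+u^*_n$, and write $\preccurlyeq$ for stochastic domination.

\begin{theorem}\label{gibbs}
For all sufficiently large $\gb$, all $n\ge0$ and all real $h\in[h^*_{n+1},h^*_n]$, there is an extremal, translation invariant Gibbs state $\bP^{n,h}$ of finite mean which percolates at level $n$. Under this state, local functions $f,g$ with values in $[0,1]$ and supports $A,B$ satisfy
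\begin{equation}\label{decay}
|\Cov(f,g)|\le|A|\,e^{-\gb\dist(A,B)}.
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] There is no Gibbs state when $h\le h_w$.
\item[(ii)] If $h\in(h^*_{n+1},h^*_n)$, then $\bP^{n,h}$ is the only translation invariant Gibbs state of finite mean.
\item[(iii)] If $h=h^*_n$ with $n\ge1$, then every such state $\nu$ satisfies $\bP^{n-1,h}\preccurlyeq\nu\preccurlyeq\bP^{n,h}$, and
\[
\bP^{n,h}[\phi(\bo)=0]=\partial^-\tf(h),\qquad \bP^{n-1,h}[\phi(\bo)=0]=\partial^+\tf(h).
\]
\end{itemize}
\end{theorem}

\subsection{Organization of the paper}
Section \ref{prelim} collects three tools. Section \ref{orga} introduces flat states and reduces Theorem \ref{main}, apart from \eqref{asympt}, to three propositions. These are proved in Sections \ref{constr}--\ref{regul}, and \eqref{asympt} is proved in Section \ref{secsharp}. Section \ref{secgibbs} proves Theorem \ref{gibbs}.

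Besides textbook facts on Gibbs measures we quote three results. Theorem \ref{free}, on the model without a wall, serves only to define and identify the constants in \eqref{asympt}. Theorem \ref{chess} is the chessboard estimate. Holley's inequality is used only in Section \ref{secgibbs}. From now on $\gb$ exceeds an absolute constant, and $C$ is an absolute constant.

\section{Technical preliminaries}\label{prelim}

We sometimes impose a \emph{ceiling} $M\ge1$, meaning that heights are restricted to $\{0,\dots,M\}$ in the definitions of $\bP^{\psi,h}_\gL$ and of Gibbs states. The original model is $M=\infty$, and this is the value of $M$ unless a ceiling is mentioned.

\subsection{The chessboard estimate}
Let $L\ge4$ be even, let $\bbT=(\bbZ/L\bbZ)^2$, and let $P$ be the law of a family of spins indexed by $\bbT$ with values in a finite set. Consider the reflections $\theta:y_i\mapsto2a-y_i$, where $i\in\{1,2\}$ and $a\in\bbZ$. The law $P$ is \emph{reflection positive} if, for each such $\theta$, it is $\theta$-invariant and $E[f\cdot(f\circ\theta)]\ge0$ for every real function $f$ of the spins in the half torus $a\le y_i\le a+L/2$. If an event $\cA$ depends only on the spins at the corners of a unit square, successive reflections produce one copy of it on each of the $L^2$ unit squares. Let $\widehat\cA$ be the intersection of these copies.

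\begin{theorema}[{\cite{FILS}; see \cite[Section 5]{Bis}}]\label{chess}
Let $P$ be reflection positive and let $S$ be a set of unit squares. If each event $\cA_s$, $s\in S$, depends only on the spins at the corners of $s$, then
\[
P\Big(\bigcap_{s\in S}\cA_s\Big)\le\prod_{s\in S}P(\widehat\cA_s)^{1/L^2}.
\]
\end{theorema}

\subsection{The Peierls argument}
An \emph{island} is a finite connected subset of $\bbZ^2$ with connected complement. Its \emph{contour} is the set of edges leaving it, which is dual to a self-avoiding polygon. At most $\ell3^\ell$ islands containing a given site have a contour of length $\ell$. If an island contains two sites at distance $r$, its contour has length at least $2r+4$. Filling the holes of a finite connected set $A$ gives an island whose contour consists of edges between $A$ and $\partial A$. We call it the \emph{outer contour} of $A$.

\begin{lemma}\label{peierls}
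Consider a random set of ``bad'' edges such that each finite set $S$ of edges is entirely bad with probability at most $(3e^{-\gb})^{|S|}$. Almost surely the other edges form exactly one infinite cluster, called the \emph{sea}, and all components of its complement are finite. For $r\ge0$, the probability that one of these components contains both a given site $x$ and a site at distance at least $r$ from $x$ is at most $e^{-\gb(r+1)}$.
\end{lemma}

\begin{proof}
The probability that some island containing $x$ has a bad contour of length at least $2r+4$ is at most $\sum_{\ell\ge2r+4}\ell(9e^{-\gb})^\ell\le e^{-\gb(r+1)}$. If all clusters meeting $Q_r$ are finite, the outer contour of their union is such a contour for $x=\bo$. So an infinite cluster exists almost surely. Counting paths also shows that, almost surely, no infinite self-avoiding dual path crosses only bad edges.

Let $K$ be a component of the complement of an infinite cluster. The edges leaving $K$ are bad. Their duals form a graph with even degrees and no infinite self-avoiding path, so this graph contains a polygon. Both $K$ and $\bbZ^2\setminus K$ are connected and the latter is infinite, so $K$ is the inside of the polygon. Thus $K$ is an island with a bad contour, and all the claims follow.
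\end{proof}

\subsection{Vertical shifts}
The next lemma applies in particular to a translation invariant Gibbs state $\nu$ of finite mean: if $\psi$ has law $\nu$, then $\nu_N$ is the marginal of $\nu$ on $\gL_N$.

\begin{lemma}\label{jensen}
Fix $h$, a ceiling $M\le\infty$ and an integer $0\le k\le M$. Let $\nu_N$ be the average of $\bP^{\psi,h}_N$ over a random $\psi$ with $\sup_y\bbE[\psi(y)]<\infty$. Uniformly over bounded functions $G$,
\begin{equation}\label{var}
\nu_N[G]\le\log\bE^{k,h}_N[e^G]+O(N).
\end{equation}
If $M=\infty$, every limit point of $N^{-2}\nu_N[|\phi^{-1}(0)|]$ is a subgradient of $\tf$ at $h$.
\end{lemma}

\begin{proof}
Let $X=\sum_{y\in\partial\gL_N}|\psi(y)-k|$. Then $|\cH^\psi_N-\cH^k_N|\le X$, so $\bP^{\psi,h}_N\le e^{2\gb X}\bP^{k,h}_N$. Jensen's inequality gives $\bE^{\psi,h}_N[G]\le\log\bE^{k,h}_N[e^G]+2\gb X$, and we average over $\psi$. For the last claim take $k=0$ and $G=t|\phi^{-1}(0)|$ with $t\in\mathbb R$. The right side of \eqref{var} is then $N^2(\tf(h+t)-\tf(h)+o(1))$.
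\end{proof}

For a finite set $A$ and $k\ge0$, define
\[
z_k(A)=\sum_{\phi\in\{0,\dots,k\}^A}e^{-\gb\cH^k_A(\phi)+h|\phi^{-1}(0)|},
\qquad W_k=\{x\in\gL_N:\phi(x)\le k\}.
\]
Note that $z_k(A)$ factorizes over the components of $A$.

\begin{lemma}\label{shift}
For $j,k\ge0$ we have $\bE^{k,h}_N[z_j(W_k)/z_k(W_k)]\le e^{4\gb N|j-k|}$. If $j\le k$, this also holds with any ceiling $M\ge k$.
\end{lemma}

\begin{proof}
With $\xi=(\phi-k)_+$ we have $W_k=\xi^{-1}(0)$ and $\cH^k_N(\phi)=\cH^0_N(\xi)+\cH^k_{W_k}(\phi|_{W_k})$. The configurations with a given $\xi$ therefore have total weight $e^{-\gb\cH^0_N(\xi)}z_k(\xi^{-1}(0))$, and the expectation equals
\[
\frac1{\cZ^{k,h}_N}\sum_{0\le\xi\le M-k}e^{-\gb\cH^0_N(\xi)}z_j(\xi^{-1}(0))\le\frac{\cZ^{j,h}_N}{\cZ^{k,h}_N}\le e^{4\gb N|j-k|}.
\]
The first inequality is the same decomposition at level $j$, where the constraint is $\xi\le M-j$.
\end{proof}

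Combining the two lemmas, every translation invariant Gibbs state $\nu$ of finite mean satisfies, for fixed $j$ and $k$,
\begin{equation}\label{shiftineq}
\nu\Big[\log\frac{z_j(W_k)}{z_k(W_k)}\Big]\le O(N).
\end{equation}

\section{Organization of the proof of Theorem \ref{main}}\label{orga}

\subsection{Flat states}

\begin{definition}
Let $u>0$. A translation invariant Gibbs state $\mu$, possibly with a ceiling, is \emph{$n$-flat} if $\{\phi=n\}$ almost surely has an infinite component and
\begin{equation}\label{flat}
\mu\big(|\nabla_e\phi|\ge k_e\text{ for all }e\in S\big)\le\prod_{e\in S}\tfrac32e^{-\gb k_e}
\end{equation}
for every finite set $S$ of edges and all integers $k_e\ge1$.
\end{definition}

Under \eqref{flat}, Lemma \ref{peierls} applies to the edges with nonzero gradient. The first condition then says that the sea is at height $n$. In particular an $n$-flat state percolates at level $n$. The following propositions are steps (A), (B) and (C) of the introduction.

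\begin{proposition}\label{exist}
\textup{(a)} For every $u>0$ and every finite ceiling, an $n$-flat state exists for some $n$.

\textup{(b)} Fix $n$. A sequence of $n$-flat states with parameters $u_i\to u>0$ and ceilings $M_i\to\infty$ (possibly infinite) has a subsequence converging locally to an $n$-flat state with parameter $u$ and no ceiling.
\end{proposition}

\begin{proposition}\label{locate}
An $n$-flat state $\mu$ with parameter $u$ and ceiling $M\le\infty$ has finite mean and satisfies
\begin{equation}\label{contact}
\tfrac12J^{2n}\le\mu(\phi(\bo)=0)\le6J^{2n}.
\end{equation}
If $M=\infty$, then $u\ge\frac1{200}J^{n+3}$. If $n\ge1$, then $u\le200J^{n+2}$, whatever the value of $M$.
\end{proposition}

Let $I_n$ be the set of $u>0$ for which there is an $n$-flat state without ceiling.

\begin{proposition}\label{smooth}
For $u\in I_n$ the $n$-flat state is unique. We denote it by $\bP^{n,h}$. It satisfies \eqref{decay}, and depends continuously on $u\in I_n$ for local convergence. The function $u\mapsto\bP^{n,h}[\phi(\bo)=0]$ is infinitely differentiable in the interior of $I_n$.
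\end{proposition}

\subsection{Proof of Theorem \ref{main}, apart from \eqref{asympt}}
Fix $u>0$ and take a flat state for each finite ceiling. Their heights are bounded by the last claim of Proposition \ref{locate}, so some height $n$ occurs for infinitely many ceilings. By Proposition \ref{exist}(b), $u\in I_n$. Hence the sets $I_n$ cover $(0,\infty)$. By the same two propositions they are closed, and
\begin{equation}\label{windows}
I_0\subset[\tfrac1{200}J^3,\infty),\qquad I_n\subset[\tfrac1{200}J^{n+3},200J^{n+2}]\quad\text{for }n\ge1.
\end{equation}
The point $J^{n+5/2}$ lies in no $I_m$ with $m\ne n$, so it belongs to $I_n$.

For $u\in I_n$, the number $\bP^{n,h}[\phi(\bo)=0]$ is a subgradient of $\bar\tf$ at $u$ by Lemma \ref{jensen}. The intervals in \eqref{contact} are disjoint and decrease with $n$, while subgradients are nondecreasing in $u$. Therefore $\max I_m\le\min I_n$ whenever $m>n$. A point strictly between $\max I_{n+1}$ and $\min I_{n-1}$ (read $\infty$ if $n=0$) can thus lie only in $I_n$, and $J^{n+5/2}$ is such a point. So $I_n$ is the closed interval with these two endpoints. Setting $u^*_n=\max I_n$ for $n\ge1$, we get
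\[
I_0=[u^*_1,\infty),\qquad I_n=[u^*_{n+1},u^*_n].
\]

Since $u^*_n\in I_n\cap I_{n-1}$, \eqref{windows} gives \eqref{bounds}, and \eqref{contact} gives two different subgradients at $u^*_n$. This proves (ii). On $I_n$ the subgradient $\bP^{n,h}[\phi(\bo)=0]$ is continuous in $u$. Hence
\begin{equation}\label{deriv}
\bar\tf'(u)=\bP^{n,h}[\phi(\bo)=0]\qquad\text{for }u\in I_n,
\end{equation}
where at an endpoint the derivative is taken from inside $I_n$. Smoothness now follows from Proposition \ref{smooth}. Finally $\partial^+\bar\tf(0)\le6J^{2n}$ for every $n$, so the convex nondecreasing function $\bar\tf$ vanishes on $(-\infty,0]$. This proves (i).\qed

\section{Construction of flat states: proof of Proposition \ref{exist}}\label{constr}

\subsection{Proof of Proposition \ref{exist}(a)}
The map $x\mapsto(x_1+x_2,x_1-x_2)$ identifies $\bbZ^2$ with the set of $y\in\bbZ^2$ for which $y_1+y_2$ is even, neighbors now differing by $(\pm1,\pm1)$. Let $P$ be the wetting model with ceiling $M$ on the $V=L^2/2$ even sites of $\bbT$, and put a constant spin on the odd sites. Each of the $2V$ unit squares of $\bbT$ contains exactly one edge of the model, as a diagonal.

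Each reflection $\theta$ preserves $P$, and no edge crosses the two lines that it fixes. Given the spins on these lines, the two halves are independent, and their laws are mirror images. So $E[f\cdot(f\circ\theta)]$ is the expectation of a square, and $P$ is reflection positive.

Let $\cA$ be the event that a given edge has $|\nabla_e\phi|\ge k$. Then $\widehat\cA$ says that all edges do. Since $h>0$, the pinning factor of any configuration is at most $e^{hV}$, which is the weight of $\phi\equiv0$. Sum over the height of one site and over the increments along a spanning tree, and bound the factor of each of the other $V+1$ edges by $e^{-\gb k}$. This gives
\[
P(\widehat\cA)\le(M+1)\Big(\frac{2e^{-\gb k}}{1-e^{-\gb}}\Big)^{V-1}e^{-\gb k(V+1)}\le\big(\tfrac32e^{-\gb k}\big)^{2V}
\]
for large $L$, because $2/(1-e^{-\gb})<9/4$. By Theorem \ref{chess}, $P$ satisfies \eqref{flat}. A subsequential local limit as $L\to\infty$ is a translation invariant Gibbs state $\nu$ with ceiling $M$ which satisfies \eqref{flat}.

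By Lemma \ref{peierls} there is an $n$ for which the event $\cE$ that $\{\phi=n\}$ has an infinite component has positive probability. This is a translation invariant tail event, so $\mu=\nu(\cdot\mid\cE)$ is a translation invariant Gibbs state. It remains to check \eqref{flat} for $\mu$. Denote its left side by $a$ and its right side by $\eta$. Take $r$ translates of the event in \eqref{flat} with disjoint edge sets, and let $X$ count those which occur. Under $\nu$, any $j$ of them occur together with probability at most $\eta^j$. For $t>0$, Jensen's inequality and the binomial expansion give
\[
\nu(\cE)(1+t)^{ra}\le\nu[(1+t)^X]\le(1+t\eta)^r .
\]
Letting $r\to\infty$ yields $a\log(1+t)\le\log(1+t\eta)$, and letting $t\to0$ yields $a\le\eta$.\qed

\subsection{Peak probabilities}
Let $\mu$ be $n$-flat, with any ceiling. Let $D_m$ be the component of $\bo$ in $\{\phi\le n-m\}$, empty if $\phi(\bo)>n-m$. These sets decrease with $m$ and are finite for $m\ge1$. A \emph{domino} is a pair of neighboring sites.

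\begin{lemma}\label{peaks}
Let $A$ be $\{\bo\}$ or a domino containing $\bo$, and let $p=|A|+1$. For $0\le\ell\le m$,
\begin{equation}\label{thick}
\mu\big(A\subset D_m,\ D_i\ne A\text{ for }1\le i\le\ell\big)\le6|A|\,J^{pm}(CJ)^\ell,
\end{equation}
and the same holds if $D_m$ is defined with $\{\phi\ge n+m\}$. For $0\le m\le n$,
\begin{equation}\label{twosided}
\tfrac12J^{pm}\le\mu(\phi\le n-m\text{ on }A)\le6|A|\,J^{pm}.
\end{equation}
If $n\ge1$, then $e^{2h}\le24$.
\end{lemma}

\begin{proof}
On the event in \eqref{thick} there is a $j\in\{\ell,\dots,m\}$ such that $D_1,\dots,D_j$ strictly contain $A$ and $D_{j+1}=\dots=D_m=A$. Let $\gamma_i$ be the outer contour of $D_i$. For $i>j$ it is the contour of $A$, of length $2p$. For $i\le j$ its length is at least $2p+2$. An edge of $\gamma_i$ joins a height at most $n-i$ to a height greater than $n-i$, so an edge lying in $k$ of the contours has $|\nabla_e\phi|\ge k$. By \eqref{flat}, given values of $j,\gamma_1,\dots,\gamma_j$ have probability at most
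\[
(\tfrac32)^{2p}J^{p(m-j)}\prod_{i=1}^j(\tfrac32e^{-\gb})^{|\gamma_i|}.
\]
The sum over each $\gamma_i$ is at most $\sum_{r\ge2p+2}r(\frac92e^{-\gb})^r\le CJ^{p+1}$. The total is thus at most $(\frac32)^{2p}J^{pm}\sum_{j\ge\ell}(CJ)^j$, and \eqref{thick} follows since $(\frac32)^{2p}<6|A|$. Upward peaks are handled in the same way.

The upper bound in \eqref{twosided} is the case $\ell=0$. By Lemma \ref{peierls}, $\phi=n$ on $A\cup\partial A$ with probability at least $\frac12$. Lowering $A$ to height $n-m$ multiplies this probability by $J^{pm}$, and by a further factor $e^{h|A|}\ge1$ if $m=n\ge1$. This proves the lower bound. For a domino and $m=n\ge1$ it also gives $\frac12e^{2h}\le12$.
\end{proof}

In particular \eqref{contact} holds, and $\mu(|\phi(\bo)-n|\ge m)\le12J^{2m}$, so that $\mu$ has finite mean.

\subsection{Proof of Proposition \ref{exist}(b)}
The last bound makes the sequence tight. For fixed $\gL$ and $\psi$ the finite volume measures converge, so any local limit is a Gibbs state with parameter $u$ and no ceiling. Translation invariance and \eqref{flat} pass to the limit. So does the bound $e^{-\gb(r+1)}$ of Lemma \ref{peierls} on the probability that a path in $\{\phi\ne n\}$ leads from $\bo$ to distance $r$. In the limit $\{\phi\ne n\}$ thus has no infinite component, and the sea is at height $n$.\qed

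\section{Location of the layers}\label{seclocate}

\subsection{Proof of Proposition \ref{locate}}
It remains to bound $u$. Define $\gep$ and $\kappa$ by
\[
e^{-\gep}=e^{-h}+J^2=(1-J^2)e^{-u}+J^2,\qquad e^\kappa=1+(J^3-J^4)e^{2\gep}.
\]
Then $0<\gep\le u\le h$ and $\frac12J^3\le\kappa\le J^3e^{2\gep}$. Under $\bbP_A$, let $B$ be a random subset of $A$ containing each site independently with probability $q=J^2e^\gep$. We have $1-q=e^{\gep-h}$ and $e^\kappa=1+(J^{-1}-1)q^2$.

Let $b(B)$ be the number of edges with both ends in $B$, so that $4|B|-2b(B)$ edges leave $B$. Since $z_0(A)=e^{h|A|}$, the term of $z_1(A)$ with zero set $B$ is
\begin{equation}\label{bern}
e^{h|B|}J^{2|B|-b(B)}=z_0(A)\,e^{-\gep|A|}\,\bbP_A(B)\,J^{-b(B)}.
\end{equation}

\emph{Lower bound: shifting up.} Take $N$ even and tile $\gL_N$ with horizontal dominoes. Let $\tau(A)$ be the number of tiles contained in $A$. As $b(B)\ge\tau(B)$ and the tiles are disjoint, summing \eqref{bern} over $B$ gives
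\[
z_1(A)/z_0(A)\ge e^{-\gep|A|}\,\bbE_A[J^{-\tau(B)}]=e^{-\gep|A|+\kappa\tau(A)}.
\]
Insert this in \eqref{shiftineq} with $k=0$ and $j=1$, divide by $N^2$ and let $N\to\infty$. We obtain
\[
\gep\,\mu(\phi(\bo)=0)\ge\tfrac\kappa2\,\mu(\phi(\bo)=\phi(\bi)=0).
\]
By \eqref{twosided}, $6\gep J^{2n}\ge\frac\kappa4J^{3n}$. Hence $u\ge\gep\ge\frac1{48}J^{n+3}$.

\emph{Upper bound: shifting down.} Let $n\ge1$ and allow a ceiling. Let $d(B)$ be the number of components of $B$ which are dominoes. Expanding $(1+(J^{-1}-1))^{d(B)}$ shows that $J^{-d(B)}\le\sum_{\mathcal D}(J^{-1}-1)^{|\mathcal D|}$, where $\mathcal D$ runs over the families of disjoint dominoes contained in $B$. A given family of disjoint dominoes of $A$ is contained in $B$ with probability $q^{2|\mathcal D|}$. Summing over all sets of edges of $A$, we get
\begin{equation}\label{dimer}
\bbE_A[J^{-d(B)}]\le e^{\kappa b(A)}.
\end{equation}
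Consider the function
\[
G=\gep|W_1|-\kappa\,b(W_1)-2\gb\big(b(W_0)-d(W_0)\big).
\]
Under $\bP^{1,h}_N$ and given $(\phi-1)_+$, the probability that $W_0=B$ is \eqref{bern} divided by $z_1(A)$, with $A=W_1$. By \eqref{dimer}, the conditional expectation of $e^G$ is at most $z_0(W_1)/z_1(W_1)$. Lemmas \ref{jensen} and \ref{shift}, which both allow a ceiling here, give $\mu[G]\le O(N)$.

The difference $b(W_0)-d(W_0)$ counts the dominoes strictly contained in a component of $W_0$. Each domino is counted with probability at most $12(CJ^4)^n$, by \eqref{thick} with $\ell=m=n$. For the other terms of $G$ use \eqref{twosided} with $m=n-1$. As $\gL_N$ has at most $2N^2$ edges, we find
\[
\tfrac12\gep J^{2n-2}\le24\kappa J^{3n-3}+48\gb(CJ^4)^n,
\qquad\text{and so}\qquad \gep\le48\kappa J^{n-1}+J^{n+2}.
\]
By Lemma \ref{peaks}, $\kappa\le J^3e^{2h}\le24J^3$, so $\gep\le1153J^3$. This improves the bound on $\kappa$ to $2J^3$, whence $\gep\le97J^{n+2}$. Finally $\gep$ vanishes at $u=0$, and $d\gep/du=(1+J^2e^h)^{-1}\ge\frac12$ as long as $e^{2h}\le24$. Thus $u\le2\gep\le200J^{n+2}$.\qed

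\subsection{Proof of \eqref{asympt}}\label{secsharp}
We use the same two shifts, but cut the surface at a high level $k$, where Jensen's inequality becomes sharp. For a single site and for a domino $A$, direct summation gives
\begin{equation}\label{explicit}
z_k(\{\bo\})=\frac{1+(e^u-1)J^{2k}}{1-J^2},\qquad z_{k+1}(A)=1+2J^2z_k(\{\bo\})+J^3z_k(A).
\end{equation}
Write $\zeta_k$ for the value of $z_k$ at $u=0$, and $\zeta_\infty=\lim_k\zeta_k$. For a single site $\zeta_k=\zeta_\infty$. For a domino $\zeta_0=(1-J^2)^{-2}$ and $\zeta_\infty=\frac{1+J^2}{(1-J^2)(1-J^3)}$, so
\begin{equation}\label{yk}
y_k:=\frac{\zeta_k(\{\bo,\bi\})}{\zeta_\infty(\{\bo,\bi\})}=1-\frac{J^3-J^4}{1-J^4}\,J^{3k}.
\end{equation}

\begin{lemma}\label{sharp}
The limits \eqref{alphas} exist in $(0,\infty)$. For each $n$ let $\mu_n$ be the $n$-flat state for some $u\in I_n$, and let $A$ and $p$ be as in Lemma \ref{peaks}. For fixed $i\ge0$,
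\[
\lim_{n\to\infty}J^{-p(n-i)}\mu_n(D_{n-i}=A)=\alpha_{|A|}\,\zeta_i(A)/\zeta_\infty(A).
\]
\end{lemma}

\begin{proof}
By \eqref{windows}, $u\to0$. We first check that the law of $\phi-n$ under $\mu_n$ converges locally to $\bP_\gb$. Fix $r<R$. Call $\gL$ admissible if $Q_r\subset\gL\subset Q_R$ and $\phi=n$ on $\partial\gL$. Add to $Q_r$ the components of $\{\phi\ne n\}$ which meet $\partial Q_r$. By Lemma \ref{peierls} the result is admissible, except with probability at most $|\partial Q_r|e^{-\gb(R-r)}$. A union of admissible sets is admissible, and the event that the largest one is $\gL$ depends only on the heights outside $\gL$. Up to the above error, $\mu_n$ on $Q_r$ is therefore a mixture of the finitely many measures $\bP^{n,h}_\gL$ with $Q_r\subset\gL\subset Q_R$. Under each of them the law of $\phi-n$ tends to $\bP_\gL$. Let $n$, then $R$, then $r$ tend to infinity, and apply Theorem \ref{free}.

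Now let $1\le\ell\le m\le n$. The event $D_\ell=A$ says that $\phi\le n-\ell$ on $A$ and $\phi>n-\ell$ on $\partial A$. Given this event, $\phi|_A$ is distributed according to the terms of $z_{n-\ell}(A)$, so
\[
\mu_n(D_m=A\mid D_\ell=A)=J^{p(m-\ell)}z_{n-m}(A)/z_{n-\ell}(A).
\]
Put $a_{n,m}=J^{-pm}\mu_n(D_m=A)/z_{n-m}(A)$. Since $z_{n-m}\ge1$, \eqref{thick} gives
\begin{equation}\label{cauchy}
0\le a_{n,m}-a_{n,\ell}\le J^{-pm}\mu_n(D_m=A\ne D_\ell)\le12(CJ)^\ell.
\end{equation}
Under $\bP_\gb$, define $D_m$ with $n=0$. We have $1\le z_k(A)/\zeta_k(A)\le e^{2u}$ for all $k$. So for fixed $m$, $a_{n,m}$ tends to $a_m=J^{-pm}\bP_\gb(D_m=A)/\zeta_\infty(A)$. By \eqref{cauchy}, $a_m$ has a finite limit $a$, and $a_{n,n-i}\to a$.

Letting $n\to\infty$ in \eqref{thick} with $\ell=m$, and in \eqref{twosided}, we see that
\[
\tfrac12J^{pm}\le\bP_\gb(A\subset D_m)=\bP_\gb(D_m=A)+o(J^{pm}).
\]
By Theorem \ref{free}, $\bP_\gb$ is invariant under $\phi\mapsto-\phi$ and under lattice rotations. Hence $\alpha_{|A|}$ exists and equals $a\,\zeta_\infty(A)\ge\frac12$. The lemma follows.
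\end{proof}

Fix $k\ge0$. For a finite set $A$ let $\rho(A)=|A|^{-1}\log(z_{k+1}(A)/z_k(A))$, with $\rho(\emptyset)=0$. From $1\le z_k(A)\le((k+1)e^h)^{|A|}$ we get $|\rho|\le h+\log(k+2)$. The quantity $\log(z_{k+1}(W_i)/z_k(W_i))$ is the sum, over $x\in W_i$, of $\rho$ evaluated at the component of $x$ in $W_i$. If $\mu$ is $n$-flat and $i<n$, the components of $\{\phi\le i\}$ are finite, and bounded convergence gives
\[
\lim_{N\to\infty}N^{-2}\mu\Big[\log\frac{z_{k+1}(W_i)}{z_k(W_i)}\Big]=\mu[\rho(D_{n-i})].
\]
Take $u=u^*_n$ with $m=n-1-k\ge1$. There are an $(n-1)$-flat state $\mu^-$ and an $n$-flat state $\mu^+$, and for each of them we measure $D_m$ from its own height. Apply \eqref{shiftineq} to $\mu^-$ for the shift from $k$ to $k+1$, and to $\mu^+$ for the shift from $k+1$ to $k$. The result is
\begin{equation}\label{sandwich}
\mu^-[\rho(D_m)]\le0\le\mu^+[\rho(D_m)].
\end{equation}

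Let $n\to\infty$. By \eqref{explicit}, $\rho(\{\bo\})\sim-(1-J^2)J^{2k}u^*_n$, while $\rho$ tends to $\frac12\log(y_{k+1}/y_k)$ on each of the four dominoes containing $\bo$. By \eqref{thick}, $\mu^\pm(|D_m|\ge3)\le48(CJ^4)^m=o(J^{3n})$. Set $v_n=\alpha_1(1-J^2)J^{1-n}u^*_n$, which is bounded by \eqref{bounds}. Lemma \ref{sharp} gives
\[
J^{3-3n}\mu^\pm[\rho(D_m)]=-v_n+2\alpha_2J^{-3k}\,y_i\log\frac{y_{k+1}}{y_k}+o(1),
\]
with $i=k$ for $\mu^-$ and $i=k+1$ for $\mu^+$. By \eqref{sandwich}, every limit point $v$ of $(v_n)$ satisfies
\[
2\alpha_2J^{-3k}\,y_k\log\frac{y_{k+1}}{y_k}\le v\le2\alpha_2J^{-3k}\,y_{k+1}\log\frac{y_{k+1}}{y_k}.
\]
By \eqref{yk}, both bounds tend to $2\alpha_2(1-J^3)(J^3-J^4)/(1-J^4)$ as $k\to\infty$. Dividing by $\alpha_1J(1-J^2)$ gives \eqref{asympt}.\qed

\section{Regularity: proof of Proposition \ref{smooth}}\label{regul}

\subsection{Exchanging two samples}
Let $\mu$ and $\mu'$ be $n$-flat, with parameters $u$ and $u+t$. Let $(\phi,\phi')$ have law $\bbP=\mu\otimes\mu'$, and call an edge bad if either field has a nonzero gradient on it. By \eqref{flat} and a union bound over the choice of a field for each edge, Lemma \ref{peierls} applies. The resulting sea is contained in the seas of both fields, so $\phi=\phi'=n$ on it.

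Let $f$ be local, with values in $[0,1]$ and support $A$. Let $K$ be the union of the components of $\{\phi\ne\phi'\}$ which meet $A$. By Lemma \ref{peierls},
\begin{equation}\label{tailK}
\bbP(K\text{ contains a site at distance at least }r\text{ from }A)\le|A|e^{-\gb r}.
\end{equation}
Let $\delta_x(\phi)$ be the indicator of $\phi(x)=0$, and set
\[
X=f(\phi')-f(\phi),\qquad\Delta=\sum_{x\in K}\big(\delta_x(\phi')-\delta_x(\phi)\big).
\]
Exchanging $\phi$ and $\phi'$ on $K$ is an involution which preserves $K$ and reverses the signs of $X$ and $\Delta$. Since $\phi=\phi'$ on $\partial K$, it preserves the sum of the two Hamiltonians. On the event $K=\gL$, and given both fields outside $\gL$, it therefore multiplies the probability of a pair by $e^{-t\Delta}$. Grouping each pair with its image, we obtain
\begin{equation}\label{tanh}
\mu'[f]-\mu[f]=\bbE[X]=\bbE\big[X\tanh(t\Delta/2)\big].
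\end{equation}
We have $|\Delta|\le|K|$, and \eqref{tailK} bounds the moments of $|K|$ in terms of $A$ alone. So \eqref{tanh} proves uniqueness (take $t=0$) and continuity.

Write $\bbE_0$ for the expectation when $t=0$. Let $g$ be a second local function with values in $[0,1]$ and support $B$, and let $Y=g(\phi')-g(\phi)$. If $K\cap B=\emptyset$, the exchange preserves $Y$ and reverses the sign of $X$. Hence
\begin{equation}\label{cov}
2\Cov(f,g)=\bbE_0[XY]=\bbE_0[XY;\ K\cap B\ne\emptyset],
\end{equation}
and \eqref{decay} follows from \eqref{tailK}.

\subsection{Differentiability}
Let $u$ be in the interior of $I_n$. Divide \eqref{tanh} by $t$ and let $t\to0$. The event $K\subset Q_r$ is local, and on it $\Delta$ is bounded and local. The contribution of its complement is small for large $r$, uniformly in $t$, by \eqref{tailK}. Since $\mu'\to\mu$ locally, the limit is $\frac12\bbE_0[X\Delta]$. By \eqref{cov} with $g=\delta_y$, this reads
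\begin{equation}\label{response}
\partial_u\bE^{n,h}[f]=\sum_{y\in\bbZ^2}\Cov(f,\delta_y).
\end{equation}

Let $U_k(x_1,\dots,x_k)$ be the joint cumulant of $\delta_{x_1},\dots,\delta_{x_k}$ under $\bP^{n,h}$. It is a fixed polynomial in their mixed moments. If the measure is tilted by $e^{s\delta_y}$, the derivative at $s=0$ of a moment $\bE^{n,h}[f]$ is $\Cov(f,\delta_y)$, and that of $U_k$ is $U_{k+1}(x_1,\dots,x_k,y)$. So \eqref{response} and the chain rule give
\[
\partial_uU_k(x_1,\dots,x_k)=\sum_yU_{k+1}(x_1,\dots,x_k,y).
\]
If $x_1,\dots,x_k$ have diameter $r>0$, they can be split into two groups at distance at least $r/k$. By \eqref{decay}, every moment factorizes over the two groups up to an error $ke^{-\gb r/k}$. Exact factorization would make the cumulant vanish, so $|U_k|\le C_ke^{-\gb r/k}$, where $C_k$ depends only on $k$. The series $S_k(u)=\sum_{x_2,\dots,x_k}U_k(\bo,x_2,\dots,x_k)$ thus converge uniformly, and $S_k'=S_{k+1}$. Hence $S_1=\bP^{n,h}[\phi(\bo)=0]$ is infinitely differentiable. This completes the proofs of Proposition \ref{smooth} and of Theorem \ref{main}.\qed

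\section{Gibbs states: proof of Theorem \ref{gibbs}}\label{secgibbs}

We already know that $\bP^{n,h}$ is translation invariant, has finite mean, percolates at level $n$ and satisfies \eqref{decay}. That bound does not depend on $|B|$, so the state has a trivial tail and is extremal. The two identities in (iii) are \eqref{deriv}.

For the rest we use a standard consequence of Holley's inequality \cite{Hol} and the convexity of $|\cdot|$: the measure $\bP^{\psi,h}_\gL$ is stochastically increasing in $\psi$ and decreasing in $h$. As in \cite[Section 8]{L2}, the point is that two ordered fields with the same density of contacts must agree.

\begin{lemma}\label{forget}
Let $h\in(h^*_{n+1},h^*_n)$, and let $\psi$ be random with $\sup_y\bbE[\psi(y)]<\infty$. Sample $\phi$ from $\bP^{\psi,h}_N$, and independently a uniform site $x\in\gL_N$. As $N\to\infty$, the law of $\phi(x+\cdot)$ converges locally to $\bP^{n,h}$.
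\end{lemma}

\begin{proof}
Let $\phi'$ and $\phi^0$ be defined like $\phi$, with boundary conditions respectively sampled from $\bP^{n,h}$ and equal to $0$. The law of $\phi'$ is the marginal of $\bP^{n,h}$. Couple the three fields so that $\phi^0\le\phi$ and $\phi^0\le\phi'$. By Lemma \ref{jensen}, for each of them the probability of a contact at $x$ tends to $\tf'(h)$.

Let $v,v',v^0\in\bbZ_+^4$ be their heights at the four neighbors of $x$. The conditional probability of a contact given these heights is
\[
\pi(v)=\Big(1+e^{-h}\sum_{k\ge1}e^{\gb\sum_{i=1}^4\min(2v_i-k,\,k)}\Big)^{-1},
\]
which is strictly decreasing in each $v_i$. The variable $\pi(v^0)-\pi(v)$ is nonnegative and its mean tends to $0$. When $v\ne v^0$ it is bounded below by a positive function of $v^0$, and $v^0\le v'$ is tight. Hence $v=v^0$ with probability tending to $1$, and likewise $v'=v^0$. Since $x$ is uniform, $\phi$ and $\phi'$ agree in any fixed window around $x$ with probability tending to $1$.
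\end{proof}

Let $\nu$ be a translation invariant Gibbs state of finite mean with parameter $h$, and let $h'\in(h^*_{n+1},h^*_n)$. Apply Lemma \ref{forget} at $h'$, with $\psi$ of law $\nu$. The average of $\bP^{\psi,h}_N$ is the marginal of $\nu$, so monotonicity in $h$ gives
\[
\nu\preccurlyeq\bP^{n,h'}\ \text{ if }h'\le h,\qquad\bP^{n,h'}\preccurlyeq\nu\ \text{ if }h'\ge h.
\]
Taking $h'=h$ proves (ii). For $h=h^*_n$, let $h'$ tend to $h$ from the left in phase $n$ and from the right in phase $n-1$. The continuity in Proposition \ref{smooth} then proves (iii).

Finally, suppose that $\nu$ is any Gibbs state with parameter $h\le h_w$, and let $h'\in(h^*_{n+1},h^*_n)$. On each translate $\gL$ of $\gL_N$, $\nu$ dominates $\bP^{0,h'}_\gL$. Average over the translates containing $\bo$, and use Lemma \ref{forget} with $\psi\equiv0$ and then \eqref{twosided}. For all $n\ge k$,
\[
\nu(\phi(\bo)\le k)\le\bP^{n,h'}[\phi(\bo)\le k]\le6J^{2(n-k)}.
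\]
Letting $n\to\infty$ shows that $\nu(\phi(\bo)\le k)=0$ for every $k$, which is impossible. This proves (i).\qed

\end{document}
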